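# Sharp low-temperature asymptotics for one-dimensional Mott variable-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo and Faggionato determined the order of magnitude of $\log D(\beta)$, where $D(\beta)$ is the diffusion coefficient of the one-dimensional Mott walk at inverse temperature $\beta$. For the standard model on Poisson sites we find the exact Arrhenius constant and the next term, which has order $\sqrt\beta$. For site density $\rho>1$ and uniform energies,
$$-\log D(\beta)=\beta/\rho+2\sqrt{\beta/\rho}+O(\log\beta).$$
For jump rates decaying like $e^{-|x|^\alpha}$ with $\alpha<1$, we give a necessary and sufficient condition for diffusivity on a renewal process. Under that condition we compute the constant in the stretched exponential law.

## 1. Model and results

Let $(Z_k)_{k\in\mathbb Z}$ be i.i.d. copies of a positive variable $Z$ with $\mathbb EZ^2<\infty$. Put $\mu=\mathbb EZ$ and $\rho=1/\mu$. The sites are given by $x_0=0$ and $x_{k+1}=x_k+Z_k$. Independently of their positions, they carry i.i.d. energies $E_k$ with law $\nu$ on $[-1,1]$. Write $F(E)=\nu[-E,E]$. For $\alpha>0$ the Mott walk jumps from $x_i$ to $x_j$ at rate
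$$c_{ij}=\exp\{-|x_i-x_j|^\alpha-\beta u(E_i,E_j)\},\qquad u(E,E')=|E|+|E'|+|E-E'|.$$
Let $\tau$ be the shift of indices. By [CF, Theorem 1.1], the diffusively rescaled walk converges to a Brownian motion with diffusion coefficient
$$D(\beta)=\inf_{\psi\in L^\infty}\mathbb E\sum_{j\ne0}c_{0j}\,(x_j+\psi\circ\tau^j-\psi)^2. \tag{1}$$

### Previous results

Caputo and Faggionato [CF, Theorem 1.2] proved the following. Here $\asymp$ means equality up to bounded factors.

* For $\alpha\ge1$, $D>0$ if and only if $\mathbb Ee^{Z^\alpha}<\infty$. In that case $-\log D\asymp\beta$ as $\beta\to\infty$, provided $\nu(\{0\})=0$.
* For $\alpha<1$, $D>0$ if $\mathbb Ee^{Z^\alpha}<\infty$, and $D=0$ if $\mathbb Ee^{aZ^\alpha}=\infty$ for some $a<1$. The critical Weibull case is left open in [CF, §1.1.3].
* For $\alpha<1$, if $Z$ has an exponential moment and $F(E)\asymp E^\delta$, then $-\log D\asymp\beta^\gamma$, where $\gamma=\delta\alpha/(1-\alpha+\delta\alpha)$.

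To my knowledge these remain the best rigorous results on $D$ in dimension one. Croydon, Fukushima and Junk [CFJ1, CFJ2] found scaling limits in subdiffusive regimes. Faggionato [F] identified the constant in Mott's law for $d\ge2$, and lists the one-dimensional limit as a problem for future work.

In the physics literature, Kurkijärvi [K] predicted the Arrhenius law. Raikh and Ruzin [RR] computed its constant for a flat density of states by optimizing over empty regions, called breaks. Ruzin [R] proposed a correction of the form $\exp(-t^2/u_M^2+2Bt/u_M)$ for the probability of a break of resistance $e^t$, where $u_M$ is the Mott exponent. He estimated $B\approx\sqrt2/3$. Rodin and Fogler [RF] describe the analytic calculation of $B$ as challenging, and obtain about $0.9$ numerically.

### New results

**Theorem 1 (two-term Arrhenius law).** Let $\alpha=1$, and let $Z$ be exponential with rate $\rho>1$. Put
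$$\kappa=2\int_0^1(1-\rho F(E))_+\,dE,\qquad E_*=\inf\{E\ge0:\rho F(E)\ge1\}.$$

(a) If $0\in\operatorname{supp}\nu$, then $-\beta^{-1}\log D(\beta)\to\kappa$.

(b) Suppose that $\nu$ has a density $f$, and that $F(E)\ge cE^\delta$ near $0$ for some $c,\delta>0$. Then
$$-\log D(\beta)=\kappa\beta+\sqrt{2\rho\beta}\int_{-E_*}^{E_*}\sqrt{f(E)}\,dE+o(\sqrt\beta).$$

(c) If $f$ is positive and Lipschitz on $[-1,1]$, the error in (b) is $O(\log\beta)$.

So the prefactor in the Arrhenius law is not a power of $\beta$. For $f\equiv\frac12$ we get the formula in the abstract. In that case $u_M=2\sqrt{\beta/\rho}$, and the formula corresponds to $B=1$ in Ruzin's ansatz.

**Theorem 2 (diffusivity criterion).** Let $\alpha<1$. For every $\nu$ and every $\beta\ge0$, $D(\beta)>0$ if and only if
$$\mathbb E\left[\frac{e^{Z^\alpha}}{(1+Z)^{2(1-\alpha)}}\right]<\infty. \tag{2}$$

In the critical Weibull case $\mathbb P(Z>z)=e^{-z^\alpha}$, condition (2) reads $\int_1^\infty z^{-3(1-\alpha)}dz<\infty$. Thus the critical walk is diffusive exactly when $\alpha<2/3$, although its nearest-neighbour version never is.

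**Theorem 3 (sharp stretched exponential law).** Let $\alpha<1$. Assume (2), and that $F(E)\asymp E^\delta$ near $0$ for some $\delta>0$. Define
$$\Lambda(t)=\rho\int(t-2\beta|E|)_+^{1/\alpha}\,\nu(dE),\qquad K(\beta)=\sup_{t\ge0}\,(t-\Lambda(t)). \tag{3}$$
Then $-\log D(\beta)=(1+o(1))K(\beta)$. In particular, if $F(E)/E^\delta\to a\in(0,\infty)$ as $E\downarrow 0$, and $m=\delta+1/\alpha$, then
$$\lim_{\beta\to\infty}\frac{-\log D(\beta)}{\beta^{\gamma}}=\Big(1-\frac1m\Big)\left(\frac{2^\delta\,\Gamma(m)}{\rho a\,\Gamma(1+\delta)\Gamma(1+1/\alpha)}\right)^{1/(m-1)}.$$

By Theorem 2, assumption (2) cannot be weakened.

**Theorem 4 (other renewal processes).** Let $\alpha\ge1$ and $\mathbb Ee^{Z^\alpha}<\infty$.

(a) If $\alpha>1$, then $-\beta^{-1}\log D(\beta)\to\max\{u(E,E'):E,E'\in\operatorname{supp}\nu\}$.

(b) If $\alpha=1$ and $\nu[0,1]=1$, then
$$-\beta^{-1}\log D(\beta)\to2\int_0^1\big(1-\vartheta(F(E))\big)\,dE,$$
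where $\vartheta(p)=\max\{\lambda\in[0,1]:(1-p)\mathbb Ee^{\lambda Z}\le1\}$.

For $\alpha=1$ with energies of both signs, we determine the constant only in the setting of Theorem 1.

The main step for Theorem 1 is an exact count of breaks. As sites are added in order of increasing $|E|$, the expected number of surviving breaks solves a linear second-order ODE. Splitting intervals at their lowest-energy site was used as an approximation in [WMB]. The diamond-shaped break in Section 5 is that of [RR].

## 2. Variational tools

The constants $c,C$ are positive, may change from line to line, and never depend on $\beta$. Call $v_i=2\beta|E_i|$ the *height* of site $i$. Then
$$\beta u(E_i,E_j)=\begin{cases}\max(v_i,v_j)&\text{if }E_iE_j\ge0,\\ v_i+v_j&\text{otherwise.}\end{cases} \tag{4}$$

For a random variable $\varphi$, put $\varphi_k=\varphi\circ\tau^k$. Define
$$\mathcal E(\varphi)=\mathbb E\sum_{n\ge1}c_{0n}(\varphi_0+\dots+\varphi_{n-1})^2,\qquad W=\sum_{i\le0<j}(j-i)c_{ij}.$$
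By stationarity, $D=2\inf_\psi\mathcal E(Z_0+\psi\circ\tau-\psi)$. By Cauchy–Schwarz and stationarity, $\mathcal E(\varphi)\le\mathbb E[W\varphi^2]$.

Chernoff's bound gives
$$\mathbb P(x_n\le cn)\le e^{-cn}. \tag{5}$$
So for each $a>0$, $\mathbb Ee^{-ax_n^\alpha}$ decays faster than any power of $n$. By Minkowski's inequality,
$$W_\varepsilon=\sum_{i\le0<j}(j-i)e^{-\varepsilon(x_j-x_i)^\alpha}$$
has all moments, for each $\varepsilon>0$. Note that $W\le W_1$ and $Z_0^2W\le CW_{1/2}$.

**Lemma 5.** If $\varphi\in L^4$ and $\mathbb E\varphi\ne0$, then
$$D\le2\mu^2\,\mathcal E(\varphi)/(\mathbb E\varphi)^2. \tag{6}$$
Moreover, for all $t\in\mathbb R$ and $\varepsilon\in(0,1)$,
$$1/D\ge c_\varepsilon\, e^{(1-\varepsilon)t}\;\mathbb P\big(c_{ij}\le e^{-t}\text{ for all }i\le0<j\big)^{1+\varepsilon}. \tag{7}$$

*Proof.* The Hilbert space $\mathcal H=L^2((1+W)\mathbb P)$ contains $Z_0$, $\varphi$ and all bounded functions. Suppose $\zeta\in\mathcal H$ is orthogonal to all gradients $\psi\circ\tau-\psi$ with $\psi$ bounded. Then $(1+W)\zeta$ is integrable and $\tau$-invariant, hence constant. So $\zeta$ is orthogonal to every element of $\mathcal H$ with $\mathbb P$-mean zero.

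It follows that $\mu\varphi/\mathbb E\varphi-Z_0$ is an $\mathcal H$-limit of such gradients. The seminorm $\mathcal E^{1/2}$ is dominated by the norm of $\mathcal H$, and (6) follows.

For $\varphi=\min(1/W,M)$ we have $\mathcal E(\varphi)\le\mathbb E\varphi$. Letting $M\to\infty$ gives $2\mu^2/D\ge\mathbb E[1/W]$, as in [CF, §4]. On the event $A$ in (7), $W\le e^{-(1-\varepsilon)t}W_\varepsilon$. Finally, Hölder's inequality gives $\mathbb P(A)^{1+\varepsilon}\le\mathbb E[1_A/W_\varepsilon]\,(\mathbb EW_\varepsilon^{1/\varepsilon})^\varepsilon$. ∎

A *flow* is a family $(\theta_{ij})_{i<j}$ of nonnegative random variables with $\theta_{i+1,j+1}=\theta_{ij}\circ\tau$ and $\sum_{i\le0<j}\theta_{ij}=1$. For example, the edge indicators of a shift-covariant, bi-infinite, increasing path form a flow.

**Lemma 6 (Thomson's principle).** For every flow,
$$2\mu^2/D\le\mathbb E\sum_{n\ge1}\theta_{0n}^2/c_{0n}.$$

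*Proof.* Let $\varphi=Z_0+\psi\circ\tau-\psi$. Stationarity gives
$$\mathbb E\sum_{n\ge1}\theta_{0n}(\varphi_0+\dots+\varphi_{n-1})=\mathbb E\Big[\varphi\sum_{i\le0<j}\theta_{ij}\Big]=\mu.$$
Apply Cauchy–Schwarz and take the infimum over $\psi$. ∎

**Hubs and blocks.** Given $h\ge0$, call site $i$ a *hub* if $v_i\le h$, and suppose $q=\mathbb P(v_0\le h)>0$. A *block* is the interval between consecutive hubs. Let $\mathbb P^h$ be $\mathbb P$ conditioned on $0$ being a hub, and let $N$ be the index of the next hub. Then $N$ is geometric with parameter $q$.

Choose an increasing path across each block by a shift-covariant rule. Let $R$ be the sum of $1/c_{ij}$ along the path from $0$ to $N$. Lemma 6 gives
$$2\mu^2/D\le q\,\mathbb E^hR. \tag{8}$$

**Perturbing the energies.** If $\nu$ and $\nu'$ can be coupled so that the energies differ by at most $\eta$, then
$$e^{-4\eta\beta}D_{\nu}\le D_{\nu'}\le e^{4\eta\beta}D_\nu. \tag{9}$$
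Indeed, the coupled rates satisfy these bounds. Allowing $\psi$ in (1) to depend on both sets of energies does not change either infimum, by the conditional Jensen inequality.

## 3. Proof of Theorem 1

### 3.1 An exactly solvable fragmentation

Let $g\ge0$ be integrable on $(0,\infty)$. Consider a Poisson process on $(0,\ell)\times(0,\infty)$ with intensity $dx\,g(v)\,dv$. The points of height at most $v$ cut $(0,\ell)$ into open intervals, the *fragments at time $v$*.

Fix $b\in[0,\ell)$. A fragment at time $v\le b$ is *alive* if, for every $v'\in[0,v]$, the fragment containing it at time $v'$ has length greater than $b-v'$.

**Lemma 7.** The expected number of alive fragments at time $v\le b$ is
$$n(v)=y'(v)\exp\Big(-\int_0^v(b-v')g(v')\,dv'\Big),$$
where $y''=gy$, $y(0)=\ell-b$ and $y'(0)=1$.

*Proof.* Put $r=b-v$. Say that an alive fragment of length $r+z$ has *excess* $z$. Let $w(v)$ be the expected total excess of the alive fragments.

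An alive fragment stays alive until it is cut, and its excess grows at unit speed. It is cut at rate $(r+z)g$, at a uniform point. Hence it produces alive fragments with excess in $dz'$ at rate $2g\,dz'$, for $0<z'<z$.

Its contribution to the drift of the number of alive fragments is therefore
$$2zg-(r+z)g=(z-r)g.$$
Its contribution to the drift of the total excess is
$$1+z^2g-(r+z)zg=1-rzg.$$
Both expressions are affine in $z$. The number of fragments is at most one plus a Poisson variable, so we may take expectations. For almost every $v$ this gives
$$n'=gw-rgn,\qquad w'=n-rgw.$$
Thus $y=w\exp(\int_0^vrg)$ satisfies $y'=n\exp(\int_0^vrg)$ and $y''=gy$, with the stated initial values. ∎

By the Volterra series, $y'$ is nondecreasing in $g$ and in the nonnegative initial data.

### 3.2 The diffusion coefficient up to a power of $\beta$

Assume the hypotheses of Theorem 1(b). Away from the origin, the pairs $(x_i,v_i)$ with $E_i$ of sign $\sigma=\pm$ form two independent Poisson processes. Their intensities are $dx\,g_\sigma(v)\,dv$, where
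$$g_\pm(v)=\frac{\rho}{2\beta}f\Big(\pm\frac v{2\beta}\Big).$$
We have $\int(g_++g_-)=\rho$. With $\Lambda$ as in (3), we also have $\Lambda(t)=\int(t-v)_+(g_++g_-)(v)\,dv$.

Let $y_\sigma''=g_\sigma y_\sigma$ with $y_\sigma(0)=y_\sigma'(0)=1$, and put
$$G(t)=e^{t-\Lambda(t)}\,y_+'(t)\,y_-'(t).$$

**Proposition 8.** $\ -\log D(\beta)=\max_{0\le t\le2\beta}\log G(t)+O(\log\beta)$.

We use the Harris–FKG inequality [LP, Theorem 20.4]: an increasing and a decreasing square-integrable function of a Poisson process have nonpositive covariance.

*Proof of the upper bound on $1/D$.* Use hubs with $h=1$, so that $q\ge c\beta^{-\delta}$. Under $\mathbb P^1$, the block length $\ell=x_N$ is exponential with rate $\rho q$. Given $\ell$, the interior sites of the two signs form independent Poisson processes with height intensities $g_\sigma1_{\{v>1\}}$.

Give the edge $(i,j)$ the weight $|x_i-x_j|+\max(v_i,v_j)$, counting the two hubs as having height $0$. Consider the increasing paths from $0$ to $N$ whose interior sites all have sign $\sigma$. Let $T_\sigma$ be the minimum, over these paths, of the largest edge weight. Put $T=\min(T_+,T_-)$. By (4), an optimal path has $R\le Ne^{T+2}$.

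If $\ell\le t$, the direct edge shows that $T_\sigma\le t$. Suppose $\ell>t$, and run the fragmentation for sign $\sigma$ with $b=t$. We claim that $T_\sigma\le t$ if no fragment is alive at time $t$.

To see this, take for each fragment at time $t$ the first time $v$ at which its ancestor has length at most $t-v$. Since $t-v$ decreases, this ancestor was created at time $v$. So $v$ is the larger height of its endpoints, and the edge joining them has weight at most $t$. Any two of these ancestors are equal or disjoint, and their closures cover $[0,\ell]$. They therefore form the required path.

Lemma 7 and monotonicity now give
$$\mathbb P^1(T_\sigma>t\mid\ell)\le1_{\{\ell>t\}}(1+\ell)\,y_\sigma'(t)\exp\Big(-\int_1^\infty(t-v)_+g_\sigma(v)\,dv\Big).$$

Given $\ell$, the variables $T_+$ and $T_-$ are independent. Also $N$ is increasing and $T$ is decreasing in the Poisson configuration, and $\mathbb E^1[N\mid\ell]\le1+\rho\ell$. Apply Harris–FKG and integrate over $\ell>t$. The integration produces a factor $e^{-\rho qt}$, and $\rho qt\ge\int_0^1(t-v)_+(g_++g_-)(v)\,dv$. Hence
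$$e^t\,\mathbb E^1[N;T>t]\le Cq^{-3}(1+t)^3G(t).$$

We have $G(0)=1$, and $G(t)=G(2\beta)e^{-(\rho-1)(t-2\beta)}$ for $t\ge2\beta$. Therefore
$$\mathbb E^1[Ne^T]=q^{-1}+\int_0^\infty e^t\,\mathbb E^1[N;T>t]\,dt\le Cq^{-3}\beta^4\max_{[0,2\beta]}G.$$
The bound follows from (8).

*Proof of the lower bound on $1/D$.* Fix $t\in[0,2\beta]$. Run the fragmentation for each sign on $(0,\ell)$, with $\ell=t+2$ and $b=t+1$. Let $A$ be the event that both signs have an alive fragment at time $t$. This event is decreasing.

Alive fragments at time $t$ are longer than $1$, so each sign has at most $\ell$ of them. Lemma 7 and independence give
$$\mathbb P(A)\ge\ell^{-2}e^{-\rho}e^{-t}G(t). \tag{10}$$

On $A$, let $z_\sigma$ be the midpoint of the leftmost alive fragment of sign $\sigma$. Write $\sigma_i$ for the sign of $E_i$, and define
$$\chi(i)=1_A\,1\{x_i>z_{\sigma_i}\},\qquad i\in\mathbb Z.$$
We claim that
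$$\chi(i)=0,\ \chi(j)=1\quad\Longrightarrow\quad c_{ij}\le e^{-t}. \tag{11}$$

By (4) we may assume $v_i,v_j\le t$. Let $I_\sigma(v)\subset(0,\ell)$ be the fragment of sign $\sigma$ containing $z_\sigma$ at time $v\le t$. It is longer than $t+1-v$, and it contains no site of sign $\sigma$ with height at most $v$.

If $\sigma_i=\sigma_j$, then $I_{\sigma_i}(\max(v_i,v_j))$ lies between $x_i$ and $x_j$, which gives (11). If the signs differ, then
$$x_i\le\inf I_{\sigma_i}(v_i)\le1+v_i,\qquad x_j\ge\sup I_{\sigma_j}(v_j)\ge t+1-v_j.$$
So $x_j-x_i+v_i+v_j\ge t$, which again gives (11).

We now sum the translates of this cut. Put $\chi^k(i)=\chi(i-k)\circ\tau^k$. For $i<j$, we can have $\chi^k(i)\ne\chi^k(j)$ only if $x_i-\ell<x_k<x_j$. Let $M_{ij}$ be the number of $k$ satisfying these inequalities. Set
$$\varphi=\sum_k\big(\chi^k(1)-\chi^k(0)\big).$$
Then $|\varphi|\le M_{01}\in L^4$. Stationarity and telescoping give $\mathbb E\varphi=\mathbb P(A)$. Cauchy–Schwarz and stationarity give
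$$\mathcal E(\varphi)\le\mathbb E\sum_{i<j}M_{ij}\,c_{ij}\,(\chi(j)-\chi(i))^2.$$

A contributing pair has $x_i<\ell$ and $x_j>0$. By (11), it also has $c_{ij}\le e^{-\max(t,\,x_j-x_i)}$. Group the pairs according to $\max(t,x_j-x_i)\in[t+n,t+n+1)$. The sum is then at most $1_AV$, where
$$V=\sum_{n\ge0}e^{-t-n}\,\big(\#\{k:|x_k|\le2\ell+n\}\big)^3.$$
The variable $V$ is increasing, so Harris–FKG gives $\mathcal E(\varphi)\le C\ell^3e^{-t}\,\mathbb P(A)$. By (6) and (10), $D\le C\ell^5/G(t)$. ∎

### 3.3 Asymptotics of the ODE

We use a Liouville–Green estimate that needs no regularity of $f$. Consider $\sigma=+$; the other sign is identical. Put $k=\sqrt{2\rho\beta}$ and $Y(s)=y_+(2\beta s)$ for $s\in[0,1]$. Then
$$Y''=k^2fY,\qquad Y(0)=1,\qquad Y'(0)=2\beta.$$

For a positive Lipschitz function $a$ on $[0,1]$, let $U=Y'+kaY$. Convexity gives $Y\le1+Y'$, so $Y'\le U\le C_akY'$ for $\beta\ge1$. Moreover,
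$$U'=ka\cdot Y'+\Big(\frac{kf}a+\frac{a'}a\Big)\cdot kaY.$$
Thus $U'/U$ is within $|a'|/a$ of the interval with endpoints $ka$ and $kf/a$. This interval contains $k\sqrt f$. Integrating, we obtain, uniformly in $s\in[0,1]$ and for $\beta\ge2$,
$$\Big|\log y_+'(2\beta s)-k\int_0^s\sqrt f\Big|\le k\int_0^1\Big|a-\frac fa\Big|+C_a\log\beta.$$

In case (c), take $a=\sqrt f$; the error is $O(\log\beta)$. In case (b), given $\eta>0$, choose a smooth $a\ge\eta$ with $\|a^2-f\|_{L^1[0,1]}\le2\eta^2$. Then $\int_0^1|a-f/a|\le2\eta$, so the error is $o(\sqrt\beta)$.

Up to these errors, Proposition 8 says that $-\log D$ equals
$$\max_{0\le s\le1}\big[\beta\Phi_1(s)+\sqrt\beta\,\Phi_2(s)\big],\qquad\Phi_1(s)=2\int_0^s(1-\rho F),\quad\Phi_2(s)=\sqrt{2\rho}\int_{-s}^s\sqrt f.$$

The function $\Phi_1$ attains its maximum $\kappa$ exactly on the interval $\{\rho F=1\}$. On this interval the continuous function $\Phi_2$ is constant and equals $\Phi_2(E_*)$. The maximizers of the bracket approach this interval as $\beta\to\infty$. This proves (b).

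In case (c), $\Phi_1(s)\le\kappa-c(s-E_*)^2$ and $\Phi_2$ is Lipschitz. So the maximum is $\kappa\beta+\Phi_2(E_*)\sqrt\beta+O(1)$, which proves (c).

For (a), replace $E_i$ by $(1-\eta)E_i+\eta U_i$, with independent $U_i$ uniform on $[-1,1]$. Since $0\in\operatorname{supp}\nu$, the new law has a density bounded below near $0$, and (b) applies to it. The energies move by at most $2\eta$, so $\kappa$ changes by at most $4\eta$. Use (9) and let $\eta\to0$. ∎

## 4. Proof of Theorem 2

Let $\alpha<1$ and $J(z)=e^{z^\alpha}(1+z)^{-2(1-\alpha)}$.

### 4.1 Necessity

By (5), $\sum_{n\ge0}(n+1)\mathbb P(x_n\le s)\le C(1+s)^2$ for $s\ge0$. For $z,x\ge0$,
$$e^{-(z+x)^\alpha}=e^{-z^\alpha}\int_0^\infty1\{x\le(z^\alpha+r)^{1/\alpha}-z\}\,e^{-r}dr.$$
The mean value theorem gives $(z^\alpha+r)^{1/\alpha}-z\le C(1+z)^{1-\alpha}(1+r)^{1/\alpha}$. Hence
$$\sum_{n\ge0}(n+1)\,\mathbb Ee^{-(z+x_n)^\alpha}\le C/J(z). \tag{12}$$

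Take $\varphi=J(Z_0)1\{M<Z_0<M'\}$. Expanding the square and using exchangeability,
$$\mathcal E(\varphi)\le\sum_{n\ge1}n\,\mathbb E[e^{-x_n^\alpha}\varphi_0^2]+\sum_{n\ge2}n^2\,\mathbb E[e^{-x_n^\alpha}\varphi_0\varphi_1]\le C\,\mathbb E\varphi+Ce^{-M^\alpha/2}(\mathbb E\varphi)^2.$$
For the first sum we used (12). For the second we used independence and the bound $x_n^\alpha\ge\frac12M^\alpha+\frac12(x_n-x_2)^\alpha$, valid when $\varphi_0\ne0$.

Suppose $\mathbb EJ(Z)=\infty$. Letting $M'\to\infty$ in (6) gives $D\le Ce^{-M^\alpha/2}$ for every $M$. So $D=0$.

### 4.2 A flow that spreads out over long gaps

Assume (2). Fix $\varepsilon\in(0,1)$, and put $\mu_\varepsilon=(1+\varepsilon)\mu$ and $\lambda(z)=\alpha z^{\alpha-1}$. By concavity,
$$(z+x)^\alpha\le z^\alpha+\lambda(z)x\qquad(z>0,\ x\ge0). \tag{13}$$

On $\{Z\le z\}$ we have $\lambda(z)Z\le\alpha Z^\alpha$. Also, (2) implies $\mathbb E[Z^2e^{\alpha Z^\alpha}]<\infty$. Since $e^x\le1+x+x^2e^x$ for $x\ge0$, there is $z_0=z_0(\varepsilon)\ge1$ such that
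$$\mathbb E[e^{\lambda(z)Z};Z\le z]\le1+\mu_\varepsilon\lambda(z)\qquad(z\ge z_0). \tag{14}$$

Fix a hub threshold $h$ and a rule for crossing blocks. Put
$$p(z)=2\mu\lambda(z),\qquad L=\max\{z_0,(4\mu\alpha/q)^{1/(1-\alpha)}\}.$$
Then $p(z)\le q/2$ for $z\ge L$. Call gap $k$ *long* if $Z_k>L$.

**Lemma 9.** $\ \mu^2/D\le q\,\mathbb E^h[R;\ Z_0,\dots,Z_{N-1}\le L]+Cq^{-2}e^{2h}$.

*Proof.* Give each hub an independent label, uniform on $[0,q]$. For a long gap $k$, let $I_k=[i,j]$, where $i\le k$ and $j\ge k+1$ are the indices of the nearest hubs with label at most $p(Z_k)$. These intervals are cells of nested partitions. So any two of them are nested or have disjoint interiors.

By stationarity, the expected number of $k$ with $I_k\supset[0,1]$ equals $\mathbb E[|I_0|;Z_0>L]$. This is at most $\mathbb E[2/p(Z)]<\infty$. Hence every $I_k$ lies in a maximal one.

Cross each maximal interval by a single edge, and cross the remaining blocks by the given rule. This defines a bi-infinite increasing path. Averaging its edge indicators over the labels gives a flow $\theta=\theta'+\theta''$, where $\theta''$ comes from the maximal intervals.

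The remaining blocks contain no long gap. Hence $\mathbb E\sum_n(\theta'_{0n})^2/c_{0n}$ is at most the first term in the lemma.

To bound $\theta''$, let $z=\max(Z_0,\dots,Z_{n-1})$ and $p=p(z)$. If $[0,n]$ is a maximal interval, it is the interval $I_k$ of its largest gap, because $p(\cdot)$ is decreasing. So $\theta''_{0n}=0$ unless $z>L$, and in that case
$$\theta''_{0n}\le1\{0,n\text{ are hubs}\}\,(p/q)^2\,(1-p/q)^{\#\{\text{hubs }i:\ 0<i<n\}}.$$
Averaging the square of this bound over the energies gives
$$q^{-2}p^4(1-2p+p^2/q)^{n-1}\le q^{-2}p^4(1-3p/2)^{n-1}.$$

When $0$ and $n$ are hubs, (4) and (13) give $1/c_{0n}\le e^{2h}e^{z^\alpha+\lambda(z)(x_n-z)}$. Sum over the $n$ possible positions of the largest gap, and integrate out the other gaps. By (14), each of them contributes a factor at most $1+p$. Since $(1+p)(1-3p/2)\le1-p/2$,
$$\begin{aligned}\mathbb E\sum_n\frac{(\theta_{0n}'')^2}{c_{0n}}&\le\frac{e^{2h}}{q^2}\,\mathbb E\Big[e^{Z^\alpha}p(Z)^4\sum_{n\ge1}n\Big(1-\frac{p(Z)}2\Big)^{n-1};Z>L\Big]\\&=\frac{4e^{2h}}{q^2}\,\mathbb E[e^{Z^\alpha}p(Z)^2;Z>L]\le Cq^{-2}e^{2h}\,\mathbb EJ(Z).\end{aligned}$$
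Conclude with Lemma 6 and $\theta^2\le2(\theta')^2+2(\theta'')^2$. ∎

To prove sufficiency in Theorem 2, take $h=2\beta$. Then $q=1$, $N=1$, and $R\le e^{L^\alpha+4\beta}$ when $Z_0\le L$. Lemma 9 gives $D>0$. ∎

## 5. Proof of Theorem 3

Put $s=\beta^\gamma$ and $m=\delta+1/\alpha$. Then $s=o(\beta)$ and $(s/\beta)^\delta s^{1/\alpha}=s$. For large $\beta$, the hypothesis on $F$ gives
$$\Lambda(t)\le Cs(t/s)^m\quad(t\ge0),\qquad\Lambda(t)\ge cs(t/s)^{1/\alpha}\quad(t\ge2s).$$
Hence $K=K(\beta)\asymp s$, and the supremum in (3) is attained at some $t\le Cs$.

Integration by parts gives $\Lambda(t)=\frac\rho\alpha\int_0^t(t-v)^{1/\alpha-1}F(v/2\beta)\,dv$. If $F(E)/E^\delta\to a$, it follows that
$$\frac{\Lambda(sr)}s\to\frac{\rho a\,\Gamma(1+\delta)\Gamma(1+1/\alpha)}{2^\delta\,\Gamma(1+m)}\,r^m$$
uniformly for bounded $r$. Maximizing $r$ minus this limit gives the stated constant. It remains to prove that $-\log D=K+o(s)$.

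### 5.1 Lower bound on $1/D$

Let $t\le Cs$ attain the supremum in (3). Fix $\varepsilon\in(0,\frac12)$ and put $\mu'=(1-\varepsilon)\mu$. Consider the independent events
$$A_1=\{v_i\ge t-(\mu'|2i-1|)^\alpha\text{ for all }i\},$$
$$A_2=\{x_j-x_i\ge\mu'(j-i)-C_\varepsilon\text{ for all }i\le0<j\}.$$
By the strong law, $C_\varepsilon$ can be chosen so that $\mathbb P(A_2)\ge\frac12$.

For $i\le0<j$ we have $\min(|2i-1|,|2j-1|)\le j-i$. So on $A_1$, $\max(v_i,v_j)\ge t-(\mu'(j-i))^\alpha$. By (4) and subadditivity of $x^\alpha$, on $A_1\cap A_2$ we have
$$-\log c_{ij}\ge t-C_\varepsilon^\alpha\qquad\text{for all }i\le0<j.$$

Let $p_i$ be the probability that site $i$ violates the condition in $A_1$. Then $\sup_ip_i\le F(t/2\beta)\to0$. At most $r+1$ integers satisfy $|2i-1|<r$, so
$$\sum_ip_i\le\Lambda(t)/(1-\varepsilon)+1.$$
Since $\Lambda(t)\le Cs$, we get $\log\mathbb P(A_1)\ge-\Lambda(t)-C\varepsilon s$ for large $\beta$. Now (7) gives $-\log D\ge K-C\varepsilon s$ for large $\beta$.

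### 5.2 Upper bound on $1/D$

We keep the notation of Section 4.2.

**Step 1: averaging over the gaps.** We claim that
$$\mathbb E[e^{x_n^\alpha};Z_0,\dots,Z_{n-1}\le L]\le C_\varepsilon\, nL^2\,e^{(\mu_\varepsilon n)^\alpha}. \tag{15}$$

Let $z$ be the largest of these gaps, let $z'=\max(z,z_0)$, and let $S$ be the sum of the other $n-1$ gaps. By subadditivity and (13),
$$x_n^\alpha\le(\mu_\varepsilon n)^\alpha+(z')^\alpha+\lambda(z')(S-\mu_\varepsilon n)_+.$$
Fix the position and value of the largest gap, and integrate the other gaps over $(0,z']$. By (14) and $e^{x_+}\le1+e^x$, the last term contributes a factor at most $2$. Finally,
$$\mathbb E[e^{\max(Z,z_0)^\alpha};Z\le L]\le e^{z_0^\alpha}+(1+L)^2\,\mathbb EJ(Z).$$
Summing over the $n$ positions proves (15).

**Step 2: choosing the path.** Take $h=\varepsilon s$, so that $q\asymp(\varepsilon s/\beta)^\delta$. Let $A\ge4$ be a constant, fixed below. A *band* $B$ is the set of energies of one given sign with height in $((l-1)h,lh]$, where $2\le l\le\lceil A/\varepsilon\rceil$. Write $h_B=lh$. The number $M$ of bands does not depend on $\beta$.

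For each band, consider the path from $0$ to $N$ through all interior sites with energy in $B$. Let $n_B$ be its longest step, measured in indices. Cross the block using a band that attains
$$T=\min_B\big[(\mu_\varepsilon n_B)^\alpha+h_B\big].$$
This choice depends only on the energies. Each edge of the chosen path has $\beta u\le h_B+h$. By (15),
$$\mathbb E^h[R;Z_0,\dots,Z_{N-1}\le L]\le C_\varepsilon L^2e^h\,\mathbb E^h[Ne^T]. \tag{16}$$

**Step 3: the tail of $T$.** Put
$$k_B=(t-h_B)_+^{1/\alpha}/\mu_\varepsilon,\qquad\Lambda_\varepsilon(t)=\sum_B\nu(B)k_B.$$
If $T>t$, then for each $B$ the block contains a run of $(\lceil k_B\rceil-1)_+$ consecutive interior sites with no energy in $B$.

Given $N$, the interior energies are independent, and each lies in $B$ with probability at least $\nu(B)$. There are at most $N^M$ ways to place the runs. The bands are disjoint, so each placement has probability at most
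$$\prod_{0<i<N}\Big(1-\sum_{B:\ i\text{ in the run of }B}\nu(B)\Big)\le e^{1-\Lambda_\varepsilon(t)}.$$
Therefore
$$\mathbb P^h(T>t\mid N)\le N^Me^{1-\Lambda_\varepsilon(t)}. \tag{17}$$

**Step 4: comparing $\Lambda_\varepsilon$ with $\Lambda$.** For small $\varepsilon$, the heights in $(h,s]$ have probability at least $c(s/\beta)^\delta$. They lie in bands with $h_B\le2s$. So $\Lambda_\varepsilon(t)\ge cs(t/s)^{1/\alpha}$ for $t\ge4s$. Fix $A$, independently of $\varepsilon$, such that
$$\Lambda_\varepsilon(t)\ge2t\qquad(t\ge As).$$

Now let $t\le As$. Every height $v\in(h,As]$ lies in a band with $h_B\le v+h$. Hence
$$(1+\varepsilon)\Lambda_\varepsilon(t)\ge\Lambda(t-h)-\rho qt^{1/\alpha}\ge t-h-K-C\varepsilon^\delta s.$$
It follows that $t-\Lambda_\varepsilon(t)\le K+C(\varepsilon+\varepsilon^\delta)s$ for $t\le As$.

Integrating (17) against $e^t\,dt$ now gives
$$\mathbb E^h[Ne^T]\le Cs\,\mathbb E^h[N^{M+1}]\;e^{K+C(\varepsilon+\varepsilon^\delta)s}.$$
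For fixed $\varepsilon$, the quantities $q^{-1}$, $L$ and $\mathbb E^h[N^{M+1}]$ grow at most polynomially in $\beta$. Lemma 9 and (16) yield
$$-\log D\le K+C(\varepsilon+\varepsilon^\delta)s+C_\varepsilon\log\beta.$$
Let $\beta\to\infty$ and then $\varepsilon\to0$. ∎

## 6. Proof of Theorem 4

**(a)** Let $u_*=u(E,E')\le4$ be the maximum. Lemma 6 for the nearest-neighbour path gives $1/D\le Ce^{\beta u_*}$.

For the converse, take $n=\lceil2\rho(4\beta)^{1/\alpha}\rceil$. Require that

* $|E_i-E|\le\varepsilon$ for $-n\le i\le0$;
* $|E_j-E'|\le\varepsilon$ for $1\le j\le n$;
* $\min(x_n,-x_{-n})\ge(4\beta)^{1/\alpha}$.

The last requirement has probability tending to one, and $n=o(\beta)$. So the whole event has probability $e^{-o(\beta)}$. On it, $c_{ij}\le e^{-\beta(u_*-4\varepsilon)}$ for all $i\le0<j$. Apply (7) and let $\varepsilon\to0$.

**(b)** Denote the claimed limit by $\kappa$. Rounding the energies by at most $\eta$ changes $\kappa$ by at most $2\eta$. By (9) we may therefore assume that $\nu$ has finite support.

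Let the possible heights be $h_1<\dots<h_r$. Put $F_k=\mathbb P(v_0\le h_k)$, $\vartheta_k=\vartheta(F_k)$ and $\vartheta_0=0$. Let $k_*$ be the first index with $\vartheta_{k}=1$. Summation by parts gives
$$\beta\kappa=\sum_{k=1}^r(\vartheta_k-\vartheta_{k-1})h_k=h_{k_*}-\sum_{1\le k<k_*}\vartheta_k(h_{k+1}-h_k). \tag{18}$$

Let $i_k\le0<j_k$ be the nearest sites of height at most $h_k$, and put $d_k=x_{j_k}-x_{i_k}$. Thus $d_r=Z_0$. By (4),
$$T:=\min_{i\le0<j}(-\log c_{ij})=\min_k(d_k+h_k).$$

By the renewal property, $Z_0$ and the increments $x_{j_k}-x_{j_{k+1}}$ and $x_{i_{k+1}}-x_{i_k}$, for $k<r$, are independent. Each increment of index $k$ vanishes with probability $F_k/F_{k+1}<1$. Otherwise it is distributed as $S_k$, the sum of a geometric number of gaps with parameter $F_k$. Note that $\mathbb Ee^{\lambda S_k}<\infty$ for $\lambda<\vartheta_k$.

*Upper bound on $1/D$.* Let gap $0$ select an interval $[i_k,j_k]$ attaining $T$, and let the other gaps select by translation. The selected intervals are nested or have disjoint interiors, and each lies between consecutive sites of height $h_1$. The maximal ones therefore form a bi-infinite path. Charge each of its edges to a gap that selected it. Lemma 6 then gives $2\mu^2/D\le\mathbb Ee^T$.

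Bound the minimum over $k$ by the average with weights $(1-\varepsilon)(\vartheta_k-\vartheta_{k-1})+\varepsilon1_{\{k=r\}}$. By (18),
$$T\le\beta\kappa+2\varepsilon\beta+Z_0+(1-\varepsilon)\sum_{1\le k<r}\vartheta_k(d_k-d_{k+1}).$$
Independence gives $\mathbb Ee^T\le C_\varepsilon e^{\beta(\kappa+2\varepsilon)}$.

*Lower bound on $1/D$.* For $1\le k<k_*$ we have $0<\vartheta_k<1$ and $(1-F_k)\mathbb Ee^{\vartheta_kZ}=1$. Also $\mathbb E[Ze^{\vartheta_kZ}]<\infty$. Under these conditions the Cramér–Lundberg estimate for geometric sums [Fe, §XI.6–7] gives $\mathbb P(S_k\ge y)\ge ce^{-\vartheta_ky}$ for all $y\ge0$.

Require $x_{j_k}-x_{j_{k+1}}\ge h_{k+1}-h_k$ for all $k<k_*$. Then $T\ge h_{k_*}$. By (18), this event has probability at least $c\,e^{\beta\kappa-h_{k_*}}$. Apply (7) with $t=h_{k_*}$.

Letting $\varepsilon\to0$ in both bounds completes the proof. ∎
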